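# Nodal counts on transplantable quantum graphs: when is isospectrality resolved?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band, Shapira and Smilansky proved that nodal counts distinguish their dihedral pair of isospectral quantum graphs on half of the spectrum. They conjectured that the graphs modelled on the planar isospectral drums are also distinguished. We prove this for all sixteen tree-like pairs of Buser, Conway, Doyle and Semmler, and for every building block with rationally independent lengths. The discrete counts always differ on a positive fraction of the spectrum, and we determine exactly the blocks for which the metric counts do. For an arbitrary transplantable pair and a sufficiently connected block we give a necessary and sufficient algebraic condition for resolution by the metric count. Every non-isomorphic tree-like or doubly transitive pair satisfies it. We also construct pairs for which the fraction one half is replaced by a fraction arbitrarily close to one.

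## 1. Introduction

Kac's question [1] has a negative answer. Sunada's method [2] produced isospectral planar domains [3], and then a gallery of seventeen families [4], sixteen of which are glued along trees. Quantum graphs can be isospectral too, although simple graphs with rationally independent lengths are determined by their spectra [5]. Gnutzmann, Smilansky and Søndergaard [6] proposed that the numbers of nodal domains supply the information which the spectrum lacks.

Band, Shapira and Smilansky [7] tested this proposal on graphs. For a pair made of two copies of a 3-star, the dihedral pair, they proved that the discrete and the metric counts each differ on half of the spectrum. For the pairs $7_3$, $13_3$ and $13_8$ of [4] they gave numerical evidence that the discrete counts differ. They also expected the metric counts to differ once the star is replaced by a block with cycles.

The metric count of the dihedral pair was later found exactly [8]. The conjecture cannot hold without restrictions. Oren and Band [9] found isospectral weighted discrete graphs with equal counts, derived from the very patterns $7_1,7_2,7_3$, and Juul and Joyner [10] found quantum graph counterexamples. The statistical theory of nodal counts [11, 12] describes the distribution of the count when all the lengths of the graph are independent, which excludes graphs made of identical blocks. To our knowledge, the two questions left in [7] have remained open, and no criterion for resolution was known.

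We give such a criterion in Theorem 1, and verify it for all tree-like and all doubly transitive pairs in Theorem 2. Theorems 3 and 4 answer the two questions of [7] for all sixteen tree-like pairs of [4] and all blocks. Theorem 5 raises the fraction $1/2$ towards $1$. Like [7], we use the torus flow of Barra and Gaspard [13]. The new step is to look at degenerate regions of the torus, where bonds effectively contract or disappear and the signs of an eigenfunction can be computed.

The rest of this section fixes notation. Section 2 describes the graphs and reduces resolution to finding one suitable point of the torus. Section 3 contains the theorems. The finite data needed for the sixteen pairs are listed in the appendix and can be checked by hand.

### 1.1 Quantum graphs and their nodal counts

We consider $-d^2/dx^2$ on a finite connected metric graph with Neumann (Kirchhoff) conditions. Dirichlet endpoints occur only in section 3.4. The eigenvalues are $k_n^2$, and their counting function grows linearly in $k$. Vertices of valency at least three are *interior*. An index $n$ is *generic* if $k_n$ is simple and its eigenfunction vanishes at no interior vertex. For a pair of graphs we require this in both.

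A bond between interior vertices *flips* if the eigenfunction has opposite signs at its ends. The *discrete count* $\mu_n$ is the number of components formed by the interior vertices and the bonds between them which do not flip. The *metric count* $\nu_n$ is the number of components of the complement of the zero set.

If $\sin kL\neq0$, a bond of length $L$ with end values $\phi,\phi'\ne0$ carries
$$\lfloor kL/\pi\rfloor+[\,\phi\phi'\sin kL<0\,]\tag{1}$$
zeros, where $[\cdot]$ is an indicator. The number of zeros on a pendant bond depends only on $kL$ and the boundary condition. For large $k$ every bond carries a zero, and then
$$\nu_n=\#\{\text{zeros}\}+1-\beta ,\tag{2}$$
where $\beta$ is the number of independent cycles.

For a pair I, II we write $\delta\mu=\mu^I-\mu^{II}$, and similarly for other quantities. A count *resolves* the pair if it differs on a set of generic indices of positive lower density.

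## 2. Isospectral graphs from patterns and blocks

A *pattern* is a set $X$ of $N$ tiles with involutions $\sigma_1,\dots,\sigma_d$ which generate a transitive group. As in [14], we draw it as a graph with an edge of colour $i$ for each transposition of $\sigma_i$. It is *tree-like* if this graph is a tree.

Let $P_i$ be the permutation matrix of $\sigma_i$, and put $P_0=1$. Two patterns are *transplantable* if $TP_i^I=P_i^{II}T$ for all $i$ and some invertible $T$. By polar decomposition we may take $T$ orthogonal. They are *isomorphic* if $T$ can be a permutation matrix.

A *block* $B$ is a finite connected metric graph without vertices of valency two and with a non-empty set $W$ of interior vertices. Its pendant bonds, the *legs*, have colours in $\{0,\dots,d\}$, and each of $1,\dots,d$ occurs. The other bonds are *inner*.

Take one copy of $B$ for each tile. Join the end of each leg of colour $i\ge1$ in tile $v$ to the end of the same leg in tile $\sigma_iv$, whenever $\sigma_iv\neq v$. A function on the resulting graph is a map $\Psi:B\to\mathbb R^X$, and the conditions at the end of a leg of colour $i$ read $P_i\Psi=\Psi$, $P_i\Psi'=-\Psi'$. Thus $\Psi\mapsto T\Psi$ shows that transplantable patterns give isospectral graphs. The block used in [7] is the 3-star. **From now on the bond lengths $L_b$ of $B$ are rationally independent.**

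Put $\theta_b=kL_b$ for an inner bond and $\theta_b=2kL_b$ for a leg. Let $\phi=(\phi_x)_{x\in W}$, with $\phi_x\in\mathbb R^X$, be the vertex values. Define
$$Q_b^\pm=\tfrac12|\phi_x\pm\phi_y|^2\quad(b=xy\text{ inner}),\qquad Q_b^\pm=\tfrac14|\phi_x\pm P_i\phi_x|^2\quad(b\text{ a leg of colour }i\text{ at }x).$$
When no $\sin\theta_b$ vanishes, the usual vertex equations identify the eigenspace of $k^2$ with the kernel of
$$A(\theta)=\sum_b\Big(\cot\frac{\theta_b}2\,Q_b^--\tan\frac{\theta_b}2\,Q_b^+\Big).\tag{3}$$
We identify quadratic forms with symmetric matrices. The map $T$ carries each $Q_b^\pm$ of graph I to that of graph II.

Call a point $\theta$ of the torus *good* if no $\sin\theta_b$ vanishes, $\ker A^I(\theta)=\mathbb R\phi$, and neither $\phi$ nor $T\phi$ has a zero entry. Let $F_b$ be the number of flipping bonds which arise from $b$, and let $s_b=\operatorname{sign}\sin\theta_b$. Since $\operatorname{tr}P_i^I=\operatorname{tr}P_i^{II}$, the two graphs have equally many bonds of each kind. So (1) and (2) give, for large $k$,
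$$\delta\nu=\sum_b s_b\,\delta F_b .\tag{4}$$
Hence $\delta\mu$ and $\delta\nu$ are functions of the good point. Our first lemma is a recurrence argument of the kind used in [11].

**Lemma 1.** *If $\delta\mu\ne0$ at one good point, then $\mu$ resolves the pair. The same holds for $\nu$.*

*Proof.* We have $\partial A/\partial\theta_b\le-\frac12(Q_b^++Q_b^-)$, so $dA/dk$ is negative definite. Near the good point, the set $\det A=0$ is therefore a smooth hypersurface transversal to the flow $\theta(k)$. A small patch of it consists of good points with the same signs. Moving the patch along the flow for a short time sweeps out an open set. By Weyl's equidistribution theorem the flow spends a positive fraction of its time there. It therefore crosses the patch with positive lower frequency. □

Now divide $W$ into connected parts. The *reduced block* $\bar B$ has one vertex for each part. It retains the bonds between different parts and the legs of colours $1,\dots,d$.

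**Lemma 2.** *Let $S$ be a form on the vertex values of $\bar B$, with $\ker S=\mathbb R\bar\phi$, where $\bar\phi$ and $T\bar\phi$ have no zero entry. Suppose that either*

*(i) $S$ is the form (3) of $\bar B$ at some phases $\bar\theta$, or*

*(ii) $S$ has one term $c_bQ_b^+$ or $c_bQ_b^-$ for each bond of $\bar B$, with real $c_b$, and some term is non-zero at $\bar\phi$.*

*Then $B$ has a good point at which $\phi$ and $T\phi$ have, throughout each part, the signs of $\bar\phi$ and $T\bar\phi$. In case (ii), $s_b=\mp\operatorname{sign}c_b$ for a term $c_bQ_b^\pm$ with $c_b\neq0$. The signs $s_b$ of the bonds with $c_b=0$ can be prescribed freely.*

*Proof.* We use the following observation twice. Let $S_t$ be a smooth family of forms with $\ker S_0=\mathbb R\bar\phi$ and $\partial_tS_t(\bar\phi)\ne0$ at $t=0$. One simple eigenvalue then changes sign at $t=0$. By the intermediate value theorem, any continuous family which is uniformly close enough to $S_t$ has, for some small $t$, a one-dimensional kernel close to $\mathbb R\bar\phi$.

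(i) Give the removed bonds the phase $\varepsilon$, and the others the phases $\bar\theta_b+t$. The only unbounded term of (3) is $\cot(\varepsilon/2)\sum Q_b^-$, summed over the removed inner bonds. Its kernel consists of the functions which are constant on the parts. As $\varepsilon\to0$, the Schur complement of $A$ on this kernel tends to the form of $\bar B$ at $\bar\theta+t$, and the eliminated components of a null vector are $O(\varepsilon)$. The observation applies.

(ii) If $c_b\ne0$, put $\cot(\theta_b/2)=(c_b+t)/\varepsilon$ for a term $c_bQ_b^-$, and $\tan(\theta_b/2)=-(c_b+t)/\varepsilon$ for a term $c_bQ_b^+$. If $c_b=0$, put $\theta_b=\pm\pi/2$. The form of $\bar B$, multiplied by $\varepsilon$, tends to $S$ with each non-zero $c_b$ increased by $t$. The observation gives a good point of $\bar B$, and (i) finishes the proof. □

We also need Fiedler's theorem on trees [15].

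**Lemma 3.** *Let the non-zero off-diagonal entries of a symmetric matrix $S$ form a tree, and let $S\phi=0$ with $\phi$ nowhere zero. Then $\ker S=\mathbb R\phi$, and the number of negative eigenvalues equals the number of edges with $S_{uv}\phi_u\phi_v>0$.*

*Proof.* For any function $g$,
$$\langle g\phi,Sg\phi\rangle=-\sum_{\text{edges}}S_{uv}\phi_u\phi_v(g_u-g_v)^2.$$
On a tree the differences $g_u-g_v$ are independent variables. □

We apply this to two such matrices related by $T$. Their edges fall into classes $i$, of the same size in I and II, on which the entries have a common sign $-s_i$. Equality of the numbers of negative eigenvalues then reads
$$\sum_i s_i\,\delta F_i=0 .\tag{5}$$

## 3. Resolution of isospectrality by nodal counts

### 3.1 A criterion for arbitrary patterns

Identify the two permutation representations by $T$. The group $G$ generated by the $P_i$ then permutes two orthonormal bases $\{1_v\}$ and $\{1'_v\}$ of $\mathbb R^N$.

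A *simple constituent* is a non-zero invariant subspace $V$ on which every matrix commuting with $G$ acts as a scalar. Equivalently, $V$ is absolutely irreducible and occurs once. Let $\Pi$ be the orthogonal projection on $V$. Each of the two sets of lines
$$\{\mathbb R\,\Pi1_v\},\qquad\{\mathbb R\,\Pi1'_v\}$$
is a single $G$-orbit, so the two sets are equal or disjoint. We call the pair *separated* if they are disjoint for some simple constituent.

A block is *$r$-rich* if $W$ can be divided into $r$ connected parts so that any two parts are joined by at least two bonds, and each part carries at least two legs of each colour $1,\dots,d$. An example is a complete graph on at least $2r$ vertices, with one leg of each colour at every vertex.

**Theorem 1.** *Consider a transplantable pair of patterns with $N$ tiles.*

*(a) If it is separated, both $\mu$ and $\nu$ resolve it for every $N^2$-rich block.*

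*(b) If it is not separated, then for every block $\nu_n^I=\nu_n^{II}$ at all large generic $n$.*

*Proof of Theorem 1.* (b) Let $\Psi$ be a generic eigenfunction. If $C$ commutes with $G$, then $C\Psi$ lies in the same eigenspace and is a multiple of $\Psi$. So the values of $\Psi$ generate a simple constituent.

Its two sets of lines coincide, and by transitivity every line belongs to the same number of tiles. We can therefore match the tiles of I and II so that the eigenfunctions on matched tiles are proportional. Counting a zero at a glued end as one half in each tile, we find equally many zeros in I and II. Now use (2).

(a) Let $V$ have disjoint sets of lines, and put $r=N^2$. Call a vector of $V$ *regular* if none of its coordinates in either basis vanishes. We claim that for regular $a,a'$ there is a good point with the signs of $a$ on parts $1,\dots,r-1$ and the signs of $a'$ on part $r$, in both graphs. Moreover, the sign $s_{b_0}$ of one bond $b_0$ between parts $1$ and $r$ is free.

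Choose distinct vectors $a_1,\dots,a_{r-1}\in V$ close to $a$, and $a_r$ close to $a'$, so that the operators $a_xa_x^{\mathsf T}$ span the symmetric operators on $V$. This is possible because $r-1\ge N(N+1)/2$, and no non-zero quadratic form vanishes on an open set. Choose real numbers with
$$\sum_x m_xa_xa_x^{\mathsf T}=1_V,\qquad\sum_x w_{x,i}\,a_xa_x^{\mathsf T}=P_i|_V,$$
and put
$$S_0(\phi)=\sum_{i=1}^d\sum_{x=1}^r\big(m_x|\phi_x|^2-w_{x,i}\langle\phi_x,P_i\phi_x\rangle\big).$$
Let $U$ be the space of functions $\phi_x=Ca_x$, where $C:V\to\mathbb R^N$ is linear. On $U$,
$$S_0=\tfrac12\sum_i\|P_iC-CP_i\|_{HS}^2 .$$
This is non-negative. Since $V$ is a simple constituent, its kernel is spanned by $(a_x)$.

We have $U=U_0\otimes\mathbb R^N$ for a subspace $U_0\subset\mathbb R^r$. Hence $\operatorname{dist}(\phi,U)^2$ is a linear combination of the products $\langle\phi_x,\phi_y\rangle$. For large $t$ the lowest eigenvalue of $S_0+t\operatorname{dist}(\phi,U)^2$ is simple, with an eigenvector $\bar\phi$ close to $(a_x)$. Subtract this eigenvalue times $\sum|\phi_x|^2$, and call the result $S$.

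The form $S$ is a combination of the $\langle\phi_x,\phi_y\rangle$ and the $\langle\phi_x,P_i\phi_x\rangle$. It can be written as in Lemma 2(ii), using $Q^-$ on one bond between each two parts, and $Q^+,Q^-$ on two legs of each colour at each part. A second bond $b_0$ between parts $1$ and $r$ has coefficient zero. Some inner bond has a non-zero coefficient, since otherwise each $\bar\phi_x$ separately would lie in the kernel. Its term is non-zero at $\bar\phi$, because the $\bar\phi_x$ are distinct. Lemma 2 proves the claim.

Now fix $a$ and vary $a'$. In graph I, both $\mu$ and $F_{b_0}$ depend only on the chamber containing $a'$ in the arrangement of the hyperplanes $(\Pi1_v)^\perp\subset V$. Neither is constant. Indeed, replacing $a'=a$ by $a'=-a$ changes $F_{b_0}$ from $0$ to $N$. It also doubles $\mu$, since the copies of part $r$ detach from the rest and form a second set of the same domains.

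So each of the two quantities jumps across some wall. Choose a point of that wall which lies on no other hyperplane of either arrangement. This is possible because the sets of lines are disjoint. Nothing changes in graph II at this point, so the corresponding difference is non-zero on one side of the wall.

We obtain a good point with $\delta\mu\ne0$ and a good point with $\delta F_{b_0}\ne0$. At the latter, (4) gives $\delta\nu\neq0$ for one choice of $s_{b_0}$. Lemma 1 completes the proof. □

**Theorem 2.** *A non-isomorphic transplantable pair is separated if one of its patterns is tree-like or doubly transitive. Both counts then resolve it for every $N^2$-rich block.*

*Proof of Theorem 2.* Let I be that pattern. It suffices to find a simple constituent in which the vectors $\Pi1_v$ are distinct. For suppose that then $\Pi1'_u$ were proportional to $\Pi1_v$. The stabiliser of $u$ would fix $\Pi1_v$, and hence $v$. Both stabilisers have index $N$, so they would coincide, and the patterns would be isomorphic.

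In the doubly transitive case, take the space $V_0$ of vectors with zero sum.

In the tree-like case we first show that every matrix commuting with $G$ is symmetric. Such matrices are spanned by the indicator matrices $C$ of the orbits of $G$ on $X\times X$. Consider an off-diagonal orbit, with row sums $m>0$. Then $\operatorname{tr}C|_{V_0}=-m$.

The vectors $\alpha_e=1_u-1_v$ of the edges $e=uv$ form a basis of $V_0$. Those of colour $i$ form an orthogonal basis of the $(-1)$-eigenspace of $P_i$, which $C$ preserves. Therefore
$$-m=\tfrac12\sum_e\langle\alpha_e,C\alpha_e\rangle=-\tfrac12\sum_{e=uv}(C_{uv}+C_{vu}).$$
So the orbit contains an edge. That edge is reversed by some $\sigma_i$, and thus $C$ is symmetric.

An algebra of symmetric matrices is commutative. Its joint eigenspaces decompose $\mathbb R^N$ into simple constituents.

Finally, $z=\sigma_1\cdots\sigma_d$ is a product of the transpositions of a tree, each taken once, so it is an $N$-cycle [16]. Let $V$ be the constituent on which $z$ has the eigenvalue $e^{2\pi i/N}$. If $\Pi1_v=\Pi1_{z^jv}$, then $z^j$ fixes all the vectors $\Pi1_{z^lv}$. They span $V$, so $N$ divides $j$. □

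### 3.2 The discrete nodal sequences of the planar gallery

For the pairs $7_1$–$7_3$, $13_1$–$13_9$ and $15_1$–$15_4$ of [4] no richness is needed. Here $d=3$. Put
$$\Delta_i=1-P_i,\qquad H=w_1\Delta_1+w_2\Delta_2+w_3\Delta_3 .$$
A *witness* is a choice of non-zero $w_1,w_2,w_3,\xi$ for which $H-\xi$ has a nowhere vanishing null vector in each pattern. We write $F_i$ for the number of edges of colour $i$ on which that vector changes sign.

We find witnesses by perturbation. Order the colours, fix $p,q>0$, and define a matrix indexed by the edges of colour 1:
$$K_{ef}=\langle\alpha_e,(p\Delta_2-q\Delta_3)\alpha_f\rangle .$$
Thus $K_{ee}$ is $p$ times the number of 2-edges meeting $e$, minus $q$ times the number of 3-edges meeting $e$. For $e\ne f$ the entry is $\pm p$ or $\pm q$ if a 2-edge or a 3-edge joins $e$ to $f$, and is zero otherwise.

Root the tree at a 1-edge $e_0$. Any other 1-edge $e$ is *entered* by the last edge of the path from the root to $e$. For a real number $\tau$ define, starting from the leaves,
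$$D_e=\tau-K_{ee}-\sum_fK_{ef}^2/D_f ,\tag{6}$$
where $f$ runs over the 1-edges joined to $e$ by one edge and farther from the root. The root is *admissible* if $D_{e_0}=0$ and all other $D_e$ are non-zero. Let $h$ be the number of 1-edges which are entered by colour 2 and have $D_e>0$.

**Lemma 4.** *Suppose that both patterns have admissible roots for the same $\tau$. For small $\eta<0$ there is a witness with*
$$w=(\tfrac12,\eta p,-\eta q),\qquad\xi=1+\tfrac12\eta\tau+O(\eta^2),$$
*for which $\delta F_1=0$ and $\delta F_2=\delta F_3=h^I-h^{II}$.*

*Proof.* The $D_e$ are the pivots of Gaussian elimination for $\tau-K$, so $\tau$ is a simple eigenvalue of $K$. The matrix $\frac12\Delta_1$ is the projection on the span of the orthonormal vectors $\alpha_e/\sqrt2$ of colour 1. First-order perturbation theory gives the eigenvalue $\xi$.

Take an end of $e_0$ as the root tile. Let a tile $v$ be joined to its parent $u$ by an edge of weight $w$, and let $C$ consist of $v$ and its descendants. Write $H_C$ for the principal submatrix on $C$, and $K_C$ for that on the 1-edges contained in $C$.

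On the span of the $\alpha_e$ of these 1-edges, $\xi-H_C$ equals $\frac\eta2(\tau-K_C)+O(\eta^2)$, and $\det(\tau-K_C)=\prod D_e\neq0$. On the orthogonal complement it has an invertible limit. The coupling between the two is $O(\eta)$. Hence $\xi-H_C$ is invertible, and
$$\phi_v=-w\,g_v\,\phi_u,\qquad g_v=\big((\xi-H_C)^{-1}\big)_{vv}.$$
Block inversion gives
$$g_v=\begin{cases}1+O(\eta)&\text{if }\sigma_1v=v,\\ 2+O(\eta)&\text{if }\sigma_1v=u,\\ (\eta D_e)^{-1}+O(1)&\text{if the edge }uv\text{ enters the 1-edge }e.\end{cases}$$
So $\phi$ vanishes nowhere, and every 1-edge flips. A 2-edge has $w<0$, so it flips exactly when it enters a 1-edge with $D_e>0$. Thus $F_2=h$. Finally, (5) reads $\delta F_1-\delta F_2+\delta F_3=0$. □

The appendix gives, for each of the sixteen pairs, data satisfying Lemma 4 with
$$h^I\neq h^{II},\qquad p\le q,\qquad0<\tau<4p.\tag{7}$$

**Theorem 3.** *The discrete count resolves each of the sixteen tree-like pairs of [4], for every block. In particular, it resolves the graphs $7_3$, $13_3$ and $13_8$ of [7].*

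*Proof of Theorem 3.* Take all of $W$ as one part, so that $\bar B$ is a star. On a tree, $\mu=1+F_1+F_2+F_3$. The witness of Lemma 4 therefore has $\delta\mu=2(h^I-h^{II})\ne0$. By Lemmas 1 and 2 it remains to realise $H-\xi$ on $\bar B$.

Suppose that some colour $j$ has at least two legs. Writing $Q_i^\pm$ for the forms of a leg of colour $i$, we have
$$H-\xi=\sum_{i\ne j}2w_iQ_i^-+(2w_j-\xi)Q_j^--\xi Q_j^+ .\tag{8}$$
This has the form in Lemma 2(ii). The last term is non-zero at $\phi$, because $N$ is odd and $\sigma_j$ has a fixed point.

Otherwise $\bar B$ is the 3-star, for which
$$A(\theta)=\sum_i\frac{\Delta_i-(1-\cos\theta_i)}{\sin\theta_i}.$$
This is a multiple of $H-\xi$ if $w_i\sin\theta_i$ is non-zero and independent of $i$, and $\xi=\sum w_i(1-\cos\theta_i)$.

For $\theta_2\in(0,\pi)$, solve the first condition with $\cos\theta_3\ge0$ and $\cos\theta_1=-1+O(\eta^2)$. This is possible since $p\le q$. The second condition becomes
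$$p(1-\cos\theta_2)-q(1-\cos\theta_3)=\tau/2+O(\eta).$$
The left side is continuous and runs from $0$ to $2p$ as $\theta_2$ runs from $0$ to $\pi$. By (7) there is a solution for small $\eta$, and Lemma 2(i) applies. □

### 3.3 The metric nodal sequences of the planar gallery

Call a block a *tripod* if it has exactly one leg of each colour $1,2,3$, and any two of these legs are joined by a unique self-avoiding path. The three paths then form a tree $Y$. The rest of the block consists of pieces attached to $Y$ at single vertices, and these pieces may contain cycles.

We need the following fact about each of the sixteen pairs.

(∗) *For every colour $j$ there is a witness with $\delta F_j\ne0$ and $\kappa/w_j<2$, where $\kappa=\xi-2w_i$ for some $i\ne j$.*

Lemma 4 and (7) give this for $j=2,3$, with $i=1$, because $\kappa/w_2\to\tau/2p$ and $\kappa/w_3\to-\tau/2q$. For fifteen of the pairs the appendix provides two different choices of colour 1, which covers all three colours. The one missing colour of $15_1$ is covered there by an explicit witness.

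**Theorem 4.** *For each of the sixteen pairs, the metric count resolves the pair if and only if the block is not a tripod. For a tripod, $\nu_n^I=\nu_n^{II}$ at all large generic $n$.*

*Proof of Theorem 4.* There are three cases.

*Some colour $j$ has at least two legs.* Realise the witness (∗) by (8). Fix the signs $s,s'$ of the two legs of colour $j$ which are used, and average (4) over the free signs of all unused legs. By (5), the average is
$$\sum_{i\neq j}\operatorname{sign}(w_i)\,\delta F_i+(s+s')\,\delta F_j=(s+s'-\operatorname{sign}w_j)\,\delta F_j .$$
The first factor on the right is odd. So some choice of signs gives $\delta\nu\ne0$, and Lemma 1 applies.

*Each colour has one leg, and $B$ is not a tripod.* Some self-avoiding path between two coloured legs then contains a bond which lies on a cycle. Extend the path to a spanning tree and delete that bond. This divides $W$ into two connected parts joined by at least two bonds $b_1,b_2$. One part carries a single coloured leg, say of colour $j$. Call its vertex value $\chi$, and that of the other part $\phi$.

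Take the witness (∗), and let $l$ be the third colour. With $\phi^\pm=\frac12(1\pm P_j)\phi$,
$$H-\xi=-2w_iQ_i^+(\phi)+2w_lQ_l^-(\phi)-\kappa|\phi^+|^2+(2w_j-\kappa)|\phi^-|^2 .$$
For small $t\ne0$ put
$$\gamma=\frac{2w_j}{1-t}-\kappa,\qquad\rho=\Big(\frac{2w_j}{2w_j-(1-t)\kappa}\Big)^{1/2}.$$
By (∗), $\rho$ is real and positive, and $\gamma\neq0$. Consider
$$S=-2w_iQ_i^+(\phi)+2w_lQ_l^-(\phi)+\gamma(1+\rho)Q_{b_1}^-+\gamma(1-\rho)Q_{b_2}^++\gamma(t^{-1}-1)Q_j^-(\chi).$$
The equation for $\chi$ gives $\chi=\rho(\phi^++t\phi^-)$. Since $\gamma(1-\rho^2)=-\kappa$ and $\gamma(1-t\rho^2)=2w_j-\kappa$, eliminating $\chi$ leaves $H-\xi$. For small $t$ the vector $\chi$ vanishes nowhere, in either pattern. The last term of $S$ is non-zero on the kernel, because $\delta F_j\neq0$ implies $\phi^-\ne0$. So Lemma 2(ii) applies.

For small $t$, the inequality $\phi_v\chi_v<0$ can hold only at an end of a $j$-edge on which $\phi$ flips. If the two values of $\phi$ on that edge have different moduli, it holds at exactly one end. If the moduli are equal, it holds at neither end for $t>0$ and at both for $t<0$. Thus the mean of $F_{b_1}$ over the two signs of $t$ is the number $F_j$ of the witness. We can therefore choose $t$ with $\delta F_{b_1}\ne0$.

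The matrix of $S$ is supported on a tree with $2N$ vertices, and its entries between $\phi_v$ and $\chi_v$ equal $-\gamma\rho$. Average (4) over the free signs of the remaining bonds between the two parts, and subtract (5). The result is
$$(s_{b_1}+s_{b_2}-\operatorname{sign}\gamma)\,\delta F_{b_1}\neq0 .$$
Lemma 1 applies again.

*$B$ is a tripod.* Fix a generic $k>0$. Subdivide the block at points where no tile of either graph has a zero, until all phases lie in $(0,\pi)$. Then zeros and flips are the same thing.

Consider a piece attached to $Y$ at $x$. Let $M$ be the principal submatrix of $A$ on its other vertices, in one tile, and let $c$ be their coupling to $x$. The values on the piece solve $Mf=-c\,\phi_x(v)$. If $My=0$, then $\langle y,c\rangle=0$, because $\phi_x(v)\ne0$. So $y$, extended by zero, lies in $\ker A$, and genericity forces $y=0$.

Hence $M$ is invertible. The eigenfunction on the piece is the same up to a factor in all tiles of both graphs, and the pieces contribute equally many zeros. Eliminating them leaves two matrices, related by $T$, which are supported on trees and have negative entries on the edges. By (5), the remaining numbers of zeros agree as well. □

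### 3.4 Beyond one half of the spectrum

We now combine $m\ge3$ dihedral pairs by a tensor product (compare the product constructions in [17]). The block has a centre $o$, joined by *spokes* to vertices $x_1,\dots,x_m$. Each $x_j$ carries three legs $a_j,b_j,c_j$, and all legs have different colours.

The tiles are the points of $\{0,1\}^m$. Let $X_j$ and $Z_j$ be the matrices $\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\begin{pmatrix}1&0\\0&-1\end{pmatrix}$ acting on the $j$-th factor of $(\mathbb R^2)^{\otimes m}$. Put
$$\text{I: }\ P_{a_j}=X_j,\ \ P_{b_j}=P_{c_j}=Z_j;\qquad\quad\text{II: }\ P_{a_j}=Z_j,\ \ P_{b_j}=P_{c_j}=X_j .$$
A diagonal entry $-1$ means a Dirichlet end. The $m$-th tensor power of $2^{-1/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$ is a transplantation, so the graphs are isospectral.

**Theorem 5.** *For this pair the generic indices have density one. For $0\le l\le m$, the value $\delta\nu_n=2^{m-1}l$ occurs with density $2^{-m}\binom ml$. In particular, the metric counts differ on a fraction $1-2^{-m}$ of the spectrum. The discrete counts differ on a fraction at least $1-\sqrt{2/m}$.*

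*Proof of Theorem 5.* We use the Barra–Gaspard formula [13, 12]: the frequency with which the flow meets a semi-algebraic part of the secular set equals the flux of the flow through that part. Subsets of codimension two in the torus have frequency zero.

Let $\alpha_j,\beta_j,\gamma_j$ be the reciprocals of the sines of the three leg phases at $x_j$. These legs contribute to (3) a matrix acting on the $j$-th factor. In both graphs its eigenvalues are
$$R_j=\cot\theta_{a_j}+\cot\theta_{b_j}+\cot\theta_{c_j}-\epsilon_j\sqrt{\alpha_j^2+(\beta_j+\gamma_j)^2},\qquad\epsilon_j=\pm1 .$$
The problem therefore splits into $2^m$ scalar problems on the star of spokes, one for each $\epsilon$. Let $\omega_j$ be the phase of the $j$-th spoke, and put $\vartheta_j=\omega_j-\arctan R_j$. The secular equations are
$$\Phi_\epsilon=\sum_j\tan\vartheta_j=0 .$$
On the spokes, the eigenfunction is a scalar function, common to I and II, times a tensor product of eigenvectors. The $j$-th spoke flips exactly when $\cos\vartheta_j<0$.

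All exceptions to this description, and to genericity, have codimension at least two:

* For arbitrary leg phases the splitting remains valid, with $R_j=\infty$ allowed. For generic $\omega$ a solution must then vanish on the spokes. By the Kirchhoff condition, a non-zero such solution needs two legs with vanishing sines. So the conditions $\sin\theta_b=0$ for a leg, or $\beta_j+\gamma_j=0$, meet the secular set in codimension at least two.
* A scalar solution which vanishes at $o$ needs $\cos\vartheta_j=0$ for two values of $j$.
* Suppose that, for fixed leg phases, $\Phi_\epsilon=0$ and $\Phi_{\epsilon'}=0$ share an open piece. In the variables $t_j=\tan\vartheta_j$ this says $\sum M_j(t_j)=0$ on an open part of the plane $\sum t_j=0$, where $M_j$ is the Möbius map which shifts the angle. The derivatives $M_j'(t_j)$ must all agree, so they are constant, since $m\ge3$. Every shift then vanishes modulo $\pi$, which forces $\epsilon=\epsilon'$.

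Define
$$s_j=\operatorname{sign}(\epsilon_j\alpha_j),\qquad s'_j=\operatorname{sign}\big(\epsilon_j(\beta_j+\gamma_j)\big),\qquad s''_j=\operatorname{sign}(\epsilon_j\beta_j\gamma_j).$$
The product of the two entries of the $j$-th eigenvector has the sign $s_j$ in I and $s_j'$ in II.

A Neumann leg and a Dirichlet leg of the same length $L$ together carry $\lfloor2kL/\pi\rfloor$ zeros. Graph II has one extra cycle for each $j$ and each of the $2^{m-1}$ pairs of tiles exchanged by $X_j$. By (1) and (2), such a pair contributes
$$[\epsilon_j<0]-[s'_j\beta_j<0]-[s'_j\gamma_j<0]+1=[s''_j>0]$$
to $\delta\nu$. The equality holds because $\beta_j+\gamma_j$ has the sign of its term of larger modulus. Hence
$$\delta\nu=2^{m-1}\,\#\{j:s''_j>0\}.\tag{9}$$
If $J$ is the set of flipping spokes, counting components gives
$$\mu^I=2^{m-1}\big(|J|+\#\{j\in J:s_j<0\}\big)+2^{\,m-\#\{j\notin J:\,s_j>0\}},\tag{10}$$
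and $\mu^{II}$ is given by the same formula with $s'_j$ in place of $s_j$.

For each $j$ consider three involutions of the pairs $(\theta,\epsilon)$:

1. Add $\pi$ to $\theta_{a_j}$.
2. Add $\pi$ to $\theta_{b_j}$ and $\theta_{c_j}$.
3. Negate $\epsilon_j$ and the three leg phases at $x_j$, and subtract $2\arctan R_j$ from $\omega_j$.

The first two are modelled on [7], and the compensation on a bridge in the third follows [12]. Each preserves the volume of the torus, all the $\vartheta_i$, and their derivatives along the flow. Each therefore preserves the flux and the set $J$. They reverse only $s_j$, only $s_j'$ and only $s_j''$, respectively. So, given $J$, the $3m$ signs are independent and uniform. Equation (9) now gives the binomial law.

One of $J$ and its complement has $n\ge m/2$ elements. Condition on all the signs except the $s_j$ in that set. Then (10) is strictly increasing in the number of negative signs among these. It equals $\mu^{II}$ with probability at most $2^{-n}\binom n{\lfloor n/2\rfloor}\le n^{-1/2}\le\sqrt{2/m}$. □

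## 4. Discussion and summary

For the sixteen tree-like pairs of the planar gallery, the conjecture of [7] on discrete counts holds for every block. The expectation on metric counts holds with one exception: cycles which merely hang from the paths between the legs have no effect. For general patterns and rich blocks, the metric count fails only when, in each simple constituent, transplantation amounts to rearranging and rescaling the tiles. This never happens for non-isomorphic trees.

Some questions remain. Theorems 1–4 give positive fractions but not their values, so the figure of about 19% reported in [7] for $7_3$ is not derived here. The seventeenth pair of [4], $21_1$, is doubly transitive but not tree-like, and is covered only for rich blocks. We also do not know how far the richness assumption in Theorem 1 can be weakened.

## Appendix. Witnesses for the sixteen pairs

The generators below are those of [4, Table 2], with I and II separated by a slash. In this appendix the letters $a,\dots,l$ denote these permutations.

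- $a$ = (0 1)(2 5) / (0 4)(2 3)
- $b$ = (0 2)(3 4) / (0 1)(4 6)
- $c$ = (0 4)(1 6) / (0 2)(1 5)
- $d$ = (0 12)(1 10)(3 5)(6 7) / (0 4)(2 3)(6 8)(9 10)
- $e$ = (0 10)(3 4)(2 9)(5 8) / (0 12)(6 9)(5 11)(1 4)
- $f$ = (0 4)(9 12)(1 6)(2 11) / (0 10)(1 5)(2 7)(3 12)
- $g$ = (0 2)(1 7)(3 6)(5 10) / (0 7)(3 11)(6 8)(9 12)
- $h$ = (0 6)(3 8)(5 9)(2 4) / (0 8)(7 9)(5 11)(1 10)
- $i$ = (0 5)(9 11)(1 2)(6 12) / (0 11)(1 8)(2 7)(3 4)
- $j$ = (0 14)(4 5)(9 10)(1 12)(7 11)(2 6) / (0 11)(1 5)(3 4)(6 10)(8 9)(13 14)
- $k$ = (4 6)(1 13)(8 9)(2 7) / (0 10)(1 2)(6 9)(12 14)
- $l$ = (1 14)(3 4)(2 12)(8 11) / (0 5)(2 4)(6 7)(11 14)

The remaining generators are, by [4, Table 1],
$$a'=cac,\quad b'=aba,\quad e'=ded,\quad d'=fdf,\quad f'=e'fe',\quad e''=d'e'd',$$
$$h'=ghg,\quad g'=igi,\quad i'=g'ig',\quad l'=jlj,\quad j'=kjk,\quad k'=l'kl'.$$

Each row of the table lists the generators of the first pair named, in the order of the colours 1, 2, 3. A second pair in the same row differs from the first by conjugating $\sigma_2$ or $\sigma_3$ by $\sigma_1$. This only slides ends of edges along 1-edges, so the data are the same for both.

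For each pattern we give the root $e_0$ and then the rooted tree of 1-edges. Each 1-edge is shown by its entry $K_{ee}$, followed in brackets by the 1-edges which come next. The letter before an entry tells how that edge is entered:

- Y or Z: by a single edge of colour 2 or 3 from the preceding 1-edge, so that $K_{ef}^2=p^2$ or $q^2$;
- y or z: by a longer path whose last edge has colour 2 or 3, so that $K_{ef}=0$.

We take $p=q=1$, except in the two starred rows, where $p=3$ and $q=8$. The number $\tau_0\in(1,2)$ is the largest root of $t^3+2t^2-3t-3$.

| Pairs | Colours | $\tau$ | Pattern I | Pattern II | $h^I,h^{II}$ |
|---|---|---|---|---|---|
| $7_1,7_2$ | $a,b,c$ | $\sqrt2$ | (0 1): −1[Y 1] | (0 4): 1[Z −1] | 1, 0 |
| $7_1$ | $b,a,c$ | $\sqrt2$ | (0 2): 1[Z −1] | (0 1): −1[Y 1] | 0, 1 |
| $7_2,7_3$ | $c,a,b'$ | 1 | (0 4): 0[Y 0] | (0 2): 1[z −1] | 1, 0 |
| $7_3$ | $a',c,b'$ | 1 | (4 6): 1[z −1] | (2 4): 0[Y 0] | 0, 1 |
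| $13_1,13_2$ ★ | $d,e,f$ | 2 | (0 12): −13[y 6, Y −5[Z −8]] | (0 4): −2[z −16, Z −5[Y 3]] | 1, 0 |
| $13_1$ ★ | $e,f,d$ | 2 | (0 10): −13[y 6, Y −5[Z −8]] | (0 12): −2[z −16, Z −5[Y 3]] | 1, 0 |
| $13_2,13_3$ | $f,d,e'$ | $\frac{1+\sqrt5}2$ | (9 12): −1[Y 0, Z 1, Z −1] | (3 12): 0[Y 1, y 0[Z −2]] | 1, 2 |
| $13_3,13_4$ | $e',d',f$ | $\frac{\sqrt3+\sqrt7}2$ | (1 12): −1[Z −1[Y 1[Y 1]]] | (4 12): 1[Y 1[Z −1[Z −1]]] | 2, 1 |
| $13_4,13_5$ | $d',e',f'$ | 2 | (4 9): 1[Y 1, z 0[z −1]] | (4 10): 1[Y 0, Y 0[y 0]] | 1, 3 |
| $13_5$ | $e'',d',f'$ | 2 | (3 9): 1[Y 0, Y 0[y 0]] | (4 6): 1[Y 1, z 0[z −1]] | 3, 1 |
| $13_6,13_7$ | $g,h,i$ | $\frac{\sqrt2+\sqrt6}2$ | (0 2): 0[Y 1, Z 0, Z −1] | (0 7): 0[Y 1, Y 0, Z −1] | 1, 2 |
| $13_6$ | $h,i,g$ | $\frac{\sqrt2+\sqrt6}2$ | (0 6): 0[Y 1, Z 0, Z −1] | (0 8): 0[Y 1, Y 0, Z −1] | 1, 2 |
| $13_7,13_8$ | $i,g,h'$ | 2 | (0 5): 1[z −1, Y 1[y 0]] | (0 11): 1[Y 0, Y 0[y 0]] | 2, 3 |
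| $13_8,13_9$ | $g',h',i$ | $\tau_0$ | (0 10): 1[Z −2[Z 0[Y 0]]] | (0 4): −1[Y 1, Z −2[y 1]] | 1, 2 |
| $13_9$ | $i',h',g'$ | $\tau_0$ | (1 10): −1[Y 1, Z −2[y 1]] | (0 3): 1[Z −2[Z 0[Y 0]]] | 2, 1 |
| $15_1,15_2$ | $j,k,l$ | $\sqrt5$ | (2 6): 1[Y 0, Y 0[y 1], Z −1[Z −1]] | (0 11): −1[Z 0, Z 0[z −1], Y 1[Y 1]] | 3, 2 |
| $15_2,15_3$ | $k,j,l'$ | $1+\sqrt2$ | (1 13): 0[Z 1[Y 1[Z 0]]] | (0 10): 0[Y 2, y 1, z −1] | 1, 2 |
| $15_3,15_4$ | $l',j',k$ | 2 | (0 12): 2[z −1[Y 1, y 0]] | (2 3): 1[Z 0[Y 0[Z 1]]] | 2, 1 |
| $15_4$ | $k',j',l'$ | 2 | (6 13): 1[Z 0[Y 0[Z 1]]] | (6 9): 2[z −1[Y 1, y 0]] | 1, 2 |

In every unstarred row, (6) gives $D_e>0$ away from the root and $D_{e_0}=0$. So $h^I$ and $h^{II}$ are simply the numbers of letters Y and y. For instance, for $7_3$ in the fourth row, pattern I has the pivots $1+1=2$ and $1-1=0$, and pattern II has the pivots $1$ and $1-1/1=0$.

In the starred rows the pivots, in the order in which the edges are written, are $0,-4,\frac35,10$ for I and $0,18,16,-1$ for II.

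Every pair except $15_1$ occurs in two rows, with different choices of colour 1. For the colour $j$ of $15_1$, take $(w_j,w_k,w_l)=(88,48,33)$ and $\xi=44$. Substitution shows that $H\phi=44\phi$ for the following vectors on the tiles $0,\dots,14$:
$$\phi^I=(2,-3,43,-258,86,172,86,-56,-42,24,48,-82,15,-36,1),$$
$$\phi^{II}=(153,-102,-102,68,34,-51,42,-126,-48,-24,120,171,-108,-18,-9).$$
The only $j$-edge which flips in I is (1 12), and none flips in II. Thus $\delta F_j=1$. Also $(\xi-2w_k)/w_j<0$, so (∗) holds.
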